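\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Navier-Stokes-Vlasov-Fokker-Planck equations with large density]
{The inhomogeneous Navier-Stokes-Vlasov-Fokker-Planck equations with large density variations: critical well-posedness and sharp inviscid limit}
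\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an incompressible fluid of variable density in $\R^3$, coupled to a Vlasov-Fokker-Planck equation by a friction force proportional to the density. We prove global well-posedness, uniformly for viscosities $0\le\mu\le1$, for every positive initial density in $1+B^{5/2}_{2,1}$, however large its variations. The velocity and the kinetic perturbation need only be small in the critical space $\dot B^{1/2}_{2,1}\cap\dot B^{5/2}_{2,1}$. Li, Ni, Shou and Wang required all three perturbations to be small in $H^3\cap\dot B^{-\sigma}_{2,\infty}$ with $\sigma>1$. We obtain decay rates for all $0\le\sigma\le\frac32$, with no smallness of the negative norm. For finite-energy data, the velocity and the distribution function converge as $\mu\to0$ at the optimal rate $\mu$, uniformly in time. The density does so too when $\sigma>\frac12$. This threshold is sharp: for $\sigma=\frac12$ the viscous and inviscid densities can separate completely as $t\to\infty$, for every $\mu>0$.
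\end{abstract}
\maketitle

\section{Introduction}

Thin sprays are commonly described by coupling a fluid equation for the carrier phase with a kinetic equation for the droplets \cite{Wi,BD}. This paper deals with the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\qquad \dv u=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P-\mu\Delta u=-\int_{\R^3}\rho(u-v)F\dd v,\\
&\partial_tF+v\cdot\nabla F=\rho\,\dv_v\big((v-u)F+\nabla_vF\big),
\end{aligned}\right.
\end{equation}
for $x,v\in\R^3$. The fluid has density $\rho$, velocity $u$ and pressure $P$, and $F$ is the distribution function of the particles. We call \eqref{sys} the inhomogeneous NS-VFP system if $\mu>0$, and the inhomogeneous Euler-VFP system if $\mu=0$. With $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, the triple $(\rho_0(x),0,M)$ is an equilibrium for every profile $\rho_0$.

For constant density, the Maxwellian was shown to be stable by Goudon, He, Moussa and Zhang \cite{GHMZ} when $\mu>0$, and by Carrillo, Duan and Moussa \cite{CDM} when $\mu=0$. For variable density, weak solutions without velocity diffusion were constructed by Wang and Yu \cite{WY}.

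The work closest to ours is that of Li, Ni, Shou and Wang \cite{LNSW}. They solved \eqref{sys} globally, uniformly in $\mu$, when the perturbations of $\rho$, $u$ and $F$ around $(1,0,M)$ are all small in $H^3\cap\dot B^{-\sigma}_{2,\infty}$ with $1<\sigma\le\frac32$. The negative norm is used there to make $\|\nabla u\|_{H^2}$ integrable in time, which controls the undamped density. They also proved an inviscid limit with rate $\mu$ in $H^1$. Their bound for the density error is $C\mu(1+t)^{1/2}$.

Two later developments are relevant. Ni \cite{Ni}, following Paicu, Zhang and Zhang \cite{PZZ}, treated large and even discontinuous densities. That result concerns $\mu=1$ and a friction force independent of $\rho$, and it relies on the viscous smoothing. For compressible fluids, where the pressure dissipates the density, global inviscid limits were obtained by Li, Ni and Wang \cite{LNW} and, for small data in critical Besov spaces, by Li and Shou \cite{LS}. We also mention Bravin and Fanelli \cite{BF}, who studied the density-dependent Euler equations with a linear damping. That damping acts on all frequencies, whereas the friction in \eqref{sys} conserves the total momentum and leaves the low frequencies undamped.

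Our aim is to remove from \cite{LNSW} the smallness of $\rho_0-1$, the negative Besov assumption and the surplus regularity, and to decide when the density converges uniformly in time.

\subsection{Main results}

Set $\rho=1+\varrho$, $F=M+\sqrt Mf$ and $U=(u,f)$. Let $\jp{\cdot,\cdot}$ be the inner product of $L^2_v$, and put
\[
A=\nabla_v+\tfrac v2,\quad A^*=-\nabla_v+\tfrac v2,\quad e_0=\sqrt M,\quad Q=Q[U]=Af-ue_0,\quad R=Q-uf .
\]
The moments of $f$ are $a=\jp{f,e_0}$ and $b=\jp{f,ve_0}$, so that $\jp{R,e_0}=b-u-au$. With $D_t=\partial_t+u\cdot\nabla$, the system \eqref{sys} becomes
\begin{equation}\label{main}
\left\{\begin{aligned}
&D_t\varrho=0,\qquad\dv u=0,\\
&\rho D_tu+\nabla P-\mu\Delta u=\rho\jp{R,e_0},\\
&\partial_tf+v\cdot\nabla f+\rho A^*\cdot R=0,\\
&(\varrho,U)|_{t=0}=(\varrho_0,U_0).
\end{aligned}\right.
\end{equation}
Spatial norms of $f$ and $Q$ are those of $L^2_v$-valued functions. The quantity $Q$ measures both $b-u$ and the microscopic part of $f$; see \eqref{coer}. We write
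\[
X=\dot B^{1/2}_{2,1}\cap\dot B^{5/2}_{2,1},\qquad X^s=H^s\cap X\quad(\tfrac52\le s\le3),\qquad \omega=\min\{|D|,1\}.
\]
Thus $X^{5/2}=B^{5/2}_{2,1}$, and $X^s=H^s$ for $s>\frac52$. A \emph{strong solution} is one with
\[
\varrho\in C(\R_+;B^{5/2}_{2,1}),\quad U\in C(\R_+;X),\quad Q\in L^2_{\rm loc}(\R_+;X),\quad\partial_tu\in L^2_{\rm loc}(\R_+;L^3\cap L^\infty).
\]
The pressure is eliminated by the Leray projector $\PP$.

\begin{thm}[Global well-posedness]\label{T1}
For every $K\ge1$ there are constants $\eps_0,C_0>0$, depending only on $K$, with the following property. Let $0\le\mu\le1$, $\dv u_0=0$ and
\begin{equation}\label{H}
K^{-1}\le\rho_0\le K,\qquad\|\varrho_0\|_{B^{5/2}_{2,1}}\le K,\qquad\|U_0\|_X\le\eps_0 .
\end{equation}
Then \eqref{main} has a unique global strong solution. It satisfies $K^{-1}\le\rho\le K$, $\|\varrho(t)\|_{B^{5/2}_{2,1}}\le C_0$ and
\begin{equation}\label{est1}
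\|U\|_{L^\infty(\R_+;X)}+\|(Q,\sqrt\mu\,\nabla u)\|_{L^2(\R_+;X)}+\|U\|_{L^1(\R_+;\dot B^{5/2}_{2,1})}\le C_0\|U_0\|_X .
\end{equation}
If $F_0\ge0$, then $F\ge0$.
\end{thm}

In the remaining theorems we also assume that
\begin{equation}\label{HL}
\|(\varrho_0,U_0)\|_{X^s}\le L\qquad\text{for some }s\in[\tfrac52,3]\text{ and }L\ge1 .
\end{equation}
The number $L$ may be arbitrarily large, and $\eps_0$ does not depend on it.

\begin{thm}[Regularity and decay]\label{T2}
Assume \eqref{H}, \eqref{HL} and $\|U_0\|_{\dot B^{-\sigma}_{2,\infty}}\le L$, where $0\le\sigma\le\frac32$. (For $\sigma=0$ this is no additional assumption.) Then, for $t\ge0$ and $0\le k\le\frac32$,
\begin{gather}
\|\omega^kU(t)\|_{H^s}^2+\int_t^\infty\|\omega^k(\omega U,Q,\sqrt\mu\,\nabla u)\|_{H^s}^2\dd t'\le C(1+t)^{-k-\sigma},\label{dec}\\
\|U(t)\|_{L^\infty}\le C(1+t)^{-\frac34-\frac\sigma2},\qquad\|\varrho(t)\|_{H^s}\le C,\label{decinf}
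\end{gather}
where $C=C(K,L,\sigma)$ is independent of $\mu\in[0,1]$.
\end{thm}

To state the inviscid limit, we introduce the low-frequency seminorm
\[
\cN(U_0)=\int_{|\xi|\le1}|\xi|^{-2}\big|\widehat{\PP(u_0+b_0)}(\xi)\big|\dd\xi .
\]
It is finite if $U_0\in\dot B^{-1/2}_{2,1}$, and in particular if $U_0\in L^2\cap\dot B^{-\sigma}_{2,\infty}$ with $\sigma>\frac12$.

\begin{thm}[Global inviscid limit]\label{T3}
Let $(\rho^\mu,U^\mu)$ and $(\rho,U)$ be the solutions with viscosities $\mu\in(0,1]$ and $0$. Suppose that both sets of data satisfy \eqref{H} and \eqref{HL}, and put
\[
\delta=\mu+\|(\rho_0^\mu-\rho_0,U_0^\mu-U_0)\|_{H^{s-2}} .
\]
The following hold with $C=C(K,L)$.
\begin{enumerate}
\item[(i)] For all $t\ge0$,
\[
\|(U^\mu-U)(t)\|_{H^{s-2}}+\frac{\|(\rho^\mu-\rho)(t)\|_{H^{s-2}}}{(1+t)^{1/4}}+\|(\omega(U^\mu-U),Q^\mu-Q)\|_{L^2(\R_+;H^{s-2})}\le C\delta .
\]
\item[(ii)] If moreover $\cN(U_0^\mu),\cN(U_0)\le L$, then
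\[
\sup_{t\ge0}\|(\rho^\mu-\rho)(t)\|_{H^{s-2}}\le C\big(\delta+\cN(U_0^\mu-U_0)\big).
\]
\item[(iii)] If the data do not depend on $\mu$, then $U^\mu\to U$ in $L^\infty(\R_+;X)$ as $\mu\to0$. If also $\cN(U_0)<\infty$, then $\rho^\mu-\rho\to0$ in $L^\infty(\R_+;B^{5/2}_{2,1})$.
\end{enumerate}
\end{thm}

Neither the rate $\mu$ nor the threshold $\sigma>\frac12$ can be improved.

\begin{thm}[Sharpness]\label{T4}
Let the data be independent of $\mu$ and satisfy \eqref{H} and \eqref{HL}.
\begin{enumerate}
\item[(i)] If $u_0\ne0$, then $\liminf_{\mu\to0}\mu^{-1}\|U^\mu-U\|_{L^\infty(0,T;L^2)}>0$ for every $T>0$.
\item[(ii)] Let $f_0=0$ and
\[
\widehat{u_0}(\xi)=\eps\,\one_{|\xi|\le1}\,|\xi|^{-1}\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big)\mathbf e,
\]
where $\mathbf e$ is a unit vector and $\eps>0$ is small. Then $U_0\in H^3\cap\dot B^{-1/2}_{2,\infty}$, and for every $\mu\in(0,1]$,
\[
\lim_{t\to\infty}\|\rho^\mu(t)-\rho(t)\|_{L^2}=\sqrt2\,\|\rho_0-1\|_{L^2}.
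\]
\end{enumerate}
\end{thm}

\begin{rem}
The data of \cite{LNSW} satisfy our hypotheses with $s=3$. For them, \eqref{dec} with $k=0,1$ gives the decay rates of $U$ and $\nabla U$ found there. The case $k=\frac32$ improves the rate of $\|\nabla^2U\|_{H^1}$ by a factor $(1+t)^{-1/4}$. We need no negative norm of $\varrho_0$.
\end{rem}

\begin{rem}
The index $\frac12$ in $X$ is the scaling index of the Navier-Stokes equations, and $\frac52$ is the borderline index for a Lipschitz velocity. The same space is used for small data in \cite{LS}; see also \cite{CBD} for partially dissipative systems. Theorem \ref{T1} allows $U_0\notin L^2$. We do keep the assumption $\rho_0-1\in L^2$, and our proof uses that the dimension is three. We do not claim optimal pointwise decay for derivatives of order greater than $\frac32$.
\end{rem}

\subsection{Difficulties and strategies}

When $\varrho$ is large, the terms $\varrho A^*\cdot Q$ and $\varrho D_tu$ are not perturbations. The $L^2$ energy survives, but it gives only square integrability in time, and the transport equation needs $\nabla u\in L^1(\R_+;L^\infty)$.

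Our main observation is that a large density almost commutes with every Fourier multiplier $m$, in a wide class, which is constant on a long band $\kappa\le|\xi|\le N$. Relative to $m$, the commutator has size $\kappa^{1/2}+N^{-1}$. At low frequencies this follows from a Hilbert-Schmidt bound which uses only $\varrho\in L^2$. Hence $mU$ satisfies the same hypocoercive inequality as $U$. Multipliers which are flat up to a large threshold are familiar from the $I$-method \cite{CKSTT}; here the low-frequency end is the decisive one.

We let $m$ grow in time on the frequencies $|\xi|\gtrsim t^{-1/2}$, and we adapt it to a frequency envelope of the data in the sense of Tao \cite{Tao}. A single $L^2$ estimate then gives the critical bound \eqref{est1}. Other choices of $m$ give the error estimates and, with the Fourier splitting method of Schonbek \cite{Sch} and Wiegner \cite{Wie}, the decay.

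The convergence of the density is governed by the displacement $\int_0^tu\dd t'$. We show that a corrected total momentum $V$ solves $\partial_tV-(\mu+\frac12)\Delta u=S$ with a harmless remainder $S$. An estimate of $\hat u$ in $L^1_tL^1_\xi$, in the spirit of Lei and Lin \cite{LL}, then gives Theorem \ref{T3}(ii). For the data of Theorem \ref{T4}(ii), the same equation shows that the fluid drifts by an amount proportional to $(\mu+\frac12)^{-1}\log t$.

\subsection{Outline of the paper}

Section 2 contains the notation, the moment equations and the multipliers. Theorems \ref{T1} and \ref{T2} are proved in Section 3, and Theorems \ref{T3} and \ref{T4} in Section 4. The commutator and product estimates are proved in the appendix.

\section{Preliminaries}

\subsection{Notations}

The norm of $\R^3$ or of $L^2_v$ is $|\cdot|$. The norm and inner product of $L^2_x$, with values in either space, are $\|\cdot\|$ and $(\cdot,\cdot)$. The Fourier transform acts in $x$ and is unitary. We write $r=|\xi|$ and $B_\lambda=\{r\le\lambda\}$, and we identify a radial symbol with its multiplier. Put
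\[
\omega(r)=\min\{r,1\},\qquad\jp r=\max\{r,1\},\qquad\text{so that }r=\omega\jp r .
\]
With $\psi_j=\one_{2^j\le r<2^{j+1}}\psi$, the norm of $\dot B^s_{2,p}$ is the $\ell^p(\mathbb Z)$ norm of $2^{js}\|\psi_j\|$. We use
\[
\|\psi\|_X=\sum_j2^{j/2}\jp{2^j}^2\|\psi_j\|,\qquad\|\psi\|_{B^{5/2}_{2,1}}=\|\psi\|+\|\psi\|_X,\qquad\|\psi\|_{H^s}=\|\jp r^s\psi\| .
\]
The Cauchy-Schwarz and Sobolev inequalities give
\begin{equation}\label{Xemb}
\big\|\jp r\omega^{-1}\hat\varphi\big\|_{L^1}+\|\varphi\|_{L^3}\lesssim\|\varphi\|_X,\qquad\|\varphi\psi\|\lesssim\|\varphi\|_X\|\omega\psi\| .
\end{equation}
For the second bound, put the low frequencies of $\psi$ in $L^6$ and the high frequencies in $L^2$.

\subsection{Macro-micro decomposition and moment equations}

We have $Ae_0=0$, $v=A+A^*$ and $[A_i,A_j^*]=\delta_{ij}$. Let $e_i=A_i^*e_0=v_ie_0$. For a pair $W=(w,g)$, let $a,b$ be the moments of $g$, and set
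\[
g^\perp=g-ae_0-\sum_ib_ie_i,\qquad\Gamma_{ij}=\jp{g,A_i^*A_j^*e_0},\qquad\Gamma'_{ijk}=\jp{g,A_i^*A_j^*A_k^*e_0}.
\]
Expanding $Q=Q[W]=Ag-we_0$ in Hermite functions, we find
\begin{equation}\label{coer}
|Q|^2=|b-w|^2+|Ag^\perp|^2,\qquad|\Gamma|+|\Gamma'|\lesssim|Q|,\qquad|W|\lesssim|a|+|b|+|Q| .
\end{equation}

All our estimates concern the following linear system with coefficients $(\rho,u,\mu)$ and sources $(G,h)$:
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\rho D_tw+\nabla\pi-\mu\Delta w=\jp{Y,e_0}+h,\qquad\dv w=0,\\
&\partial_tg+v\cdot\nabla g+A^*\cdot Y=0,\qquad Y=\rho Q[W]+G .
\end{aligned}\right.
\end{equation}
It arises in three ways. First, a solution $U$ of \eqref{main} solves \eqref{lin} with $G=-\rho uf$ and $h=0$. Second, $U$ solves \eqref{lin} with the constant coefficients $(1,0,\mu)$ and the sources
\begin{equation}\label{const}
G'=\varrho Q-\rho uf,\qquad h'=-\varrho D_tu-u\cdot\nabla u .
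\end{equation}
Third, let $(\rho',U')$ be another solution, with viscosity $\mu'$. Then $W=U'-U$ solves \eqref{lin} with coefficients $(\rho',u',\mu')$. Writing $\tilde\rho=\rho'-\rho$, we have
\begin{equation}\label{diff}
\begin{gathered}
G=\tilde\rho R-\rho'(u'g+wf),\qquad h=(\mu'-\mu)\Delta u-\tilde\rho D_tu-\rho'w\cdot\nabla u,\\
\partial_t\tilde\rho+u'\cdot\nabla\tilde\rho=-w\cdot\nabla\rho .
\end{gathered}
\end{equation}

The first three moments of the kinetic equation in \eqref{lin} are, with summation over repeated indices,
\begin{equation}\label{mom}
\left\{\begin{aligned}
&\partial_ta+\dv b=0,\\
&\partial_tb_i+\partial_ia+\partial_j\Gamma_{ij}+\jp{Y_i,e_0}=0,\\
&\partial_t\Gamma_{ij}+\partial_ib_j+\partial_jb_i+\partial_k\Gamma'_{ijk}+\jp{Y_i,e_j}+\jp{Y_j,e_i}=0 .
\end{aligned}\right.
\end{equation}
The next lemma is the interaction estimate of \cite{Guo,DFT,CDM}, stated for each frequency.

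\begin{lem}\label{Lint}
Let $I=\jp r^{-2}\operatorname{Re}\big(\overline{i\xi\hat a}\cdot\hat b+\overline{i\xi_j\hat b_k}\,\hat\Gamma_{jk}\big)$. Then $|I|\lesssim|\hat g|^2$, and \eqref{mom} implies
\[
\partial_tI+c\,\omega^2|\hat W|^2\le C(|\hat Q|^2+|\hat Y|^2).
\]
\end{lem}
\begin{proof}
By \eqref{mom} and \eqref{coer}, the two terms in the bracket have time derivatives $|\xi\cdot\hat b|^2-r^2|\hat a|^2$ and $-r^2|\hat b|^2-|\xi\cdot\hat b|^2$, up to errors of size $r(|\hat a|+|\hat b|+|\hat Q|)(r|\hat Q|+|\hat Y|)$. Hence
\[
\partial_tI+\omega^2(|\hat a|^2+|\hat b|^2)\le C\omega(|\hat a|+|\hat b|+|\hat Q|)(|\hat Q|+|\hat Y|).
\]
Young's inequality and \eqref{coer} finish the proof.
\end{proof}

\subsection{Frequency weights}\label{Sw}

Fix two sets of data $(\varrho_0^i,U_0^i)$, $i=1,2$, possibly equal, which satisfy \eqref{H} with some $\eps_0\le1$. With the convention $0/0=0$, define
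\[
d_j=\delta_{j0}+2^{j/2}\jp{2^j}^2\sum_{i=1,2}\Big(\frac{\|(U^i_0)_j\|}{\|U^i_0\|_X}+\frac{\|(\varrho^i_0)_j\|}K\Big),\qquad\chi(r)=\sum_jd_j\min\Big\{\frac r{2^j},\frac{2^j}r\Big\}^{1/2}.
\]
Then $\sum d_j\le5$, so $\chi\le5$ and $\int_0^\infty\chi\dd r/r\le20$. Also $\chi(1)\ge1$, $|r\chi'|\le\chi/2$, and $\chi\ge d_j/2$ on $[2^j,2^{j+1}]$.

Let $\vartheta=0$. When both sets of data satisfy \eqref{HL}, we also allow $\vartheta=\eps_0/L$. Set
\[
p_*=\Big(\frac r{\chi(r)}\Big)^{1/2},\quad q_0=\frac1{1+\vartheta}\bigg[\Big(\frac{\jp r^5\chi(1)}{\chi(\jp r)}\Big)^{1/2}+\vartheta\jp r^s\bigg],\quad q_1=\frac{q_0}{\jp r},\quad m_0=p_*(\omega)q_0 .
\]
We have $q_0=1$ on $[0,1]$, $2\le rq_0'/q_0\le3$ for $r>1$, and $0\le rp_*'/p_*\le1$. With absolute constants,
\begin{gather}
q_1\gtrsim\jp r^{3/2},\qquad\|(\omega q_1)^{-1}\|_{L^2(\R^3)}\lesssim1,\qquad\|\psi\|_X\lesssim\|m_0\psi\|\lesssim\|q_0\psi\|,\label{q1}\\
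\|q_0\varrho^i_0\|\le C_1K,\qquad\|m_0U_0^i\|\le C_1(\|U_0^i\|_X+\vartheta L).\label{q2}
\end{gather}
Here \eqref{q1} follows from $\chi\le5$, the integrability of $\chi(r)/r$ and the Cauchy-Schwarz inequality, and \eqref{q2} follows from $\chi\ge d_j/2$. The proof of \eqref{q1} also gives
\begin{equation}\label{tail}
\sum_{|j|>J}2^{j/2}\jp{2^j}^2\|\psi_j\|\le o(1)\,\|m_0\psi\|\qquad\text{as }J\to\infty .
\end{equation}

We shall use two auxiliary norms,
\[
\|\psi\|_Z=\sum_{j<0}2^{3j/2}\|\psi_j\|+\|\one_{r\ge1}q_1\psi\|,\qquad\|\psi\|_\flat=\|\hat\psi\|_{L^1(B_1)}+\|\one_{r\ge1}\psi\|_{H^{s-2}} .
\]
By \eqref{q1},
\begin{equation}\label{Zemb}
\|\hat\psi\|_{L^1}+\|\psi\|_{\dot B^{3/2}_{2,1}}+\|\omega^{3/2}q_1\psi\|\lesssim\|\psi\|_Z\lesssim\|q_1\psi\| .
\end{equation}

Let $N\ge2$, $0<\kappa\le\frac12$ and $0<\beta\le1$ be parameters, to be fixed in Proposition \ref{Plin}. Put $\ell=\jp{r/N}$ and $\omega_N=\omega(r/N)$. For $0<\tau\le\kappa$ and $\gamma\in\{1,\frac32\}$, let
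\[
\phi_{\tau,\gamma}(r)=\begin{cases}1,&r\le\tau,\\ \min\{(r/\tau)^2,\ (\kappa/\tau)^\gamma r/\kappa\},&\tau\le r\le\kappa,\\ (\kappa/\tau)^\gamma,&r\ge\kappa.\end{cases}
\]
We call a multiplier $m=pq$ \emph{admissible} if the following three conditions hold.
\begin{itemize}
\item $p=p_0(\min\{r,\tau\})\,\phi_{\tau,\gamma}(r)$, where $p_0=1$ or $p_0=p_*$.
\item Either $\tau\equiv\kappa$, or $\tau=\kappa(1+\beta\kappa^2(t-t_0))^{-1/2}$ for $t\ge t_0$.
\item $q=q_*:=\max\{1,q_0/q_0(N)\}$ or $q=\ell^{s-2}$.
\end{itemize}
Thus $p$ is constant for $r\ge\kappa$ and $q=1$ for $r\le N$. The functions $p$, $q$ and $q_0/q$ are nondecreasing in $r$, and so is $q_1/q$ when $q=\ell^{s-2}$. We write $m_-=m/\ell$.

\begin{lem}\label{Lw}
For admissible $m$, the function $p/\omega^2$ is nonincreasing in $r$, and
\begin{gather}
0\le r\partial_rm\le3m,\qquad|\partial_tm|\le\beta\omega^2m,\qquad\|p(\kappa)/p\|_{L^2(B_\kappa)}\lesssim\kappa^{3/2},\label{w1}\\
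\frac{p(r)}{\omega(r)p(\eta)}\le\frac1{\omega(\eta)}+\frac{p(\kappa)}{\kappa p(\eta)}\one_{|\eta|\le\kappa}\qquad\text{for }|\eta|\le r.\label{w2}
\end{gather}
The implicit constant is absolute. If $\gamma=\frac32$ and $q=q_*$, then
\begin{equation}\label{w3}
\|\psi\|_Z\le C_{\kappa,N}\,\tau^{3/2}p_0(\tau)^{-1}\|m_-\psi\| .
\end{equation}
\end{lem}
\begin{proof}
The exponent $r\partial_rp/p$ lies in $[0,1]$ on $(0,\tau)$, lies in $[1,2]$ on $(\tau,\kappa)$, and vanishes afterwards. This gives the first assertion and the first bound in \eqref{w1}. It also shows that $p/\omega$ is nondecreasing on $[\tau,\kappa]$ and nonincreasing on the other two intervals, whence \eqref{w2}.

Next, $\partial_tm=0$ for $r<\tau$, while $|\partial_tm|/m\le2|\dot\tau|/\tau\le\beta\tau^2$ for $r>\tau$. Finally,
\begin{align*}
p_0(\tau)^2\int_{B_\kappa}p^{-2}\dd\xi&\lesssim\int_0^\tau\tau^2\dd r+\int_\tau^\kappa\Big(\frac{\tau^4}{r^2}+\tau^{2\gamma}\kappa^{2-2\gamma}\Big)\dd r\\
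&\lesssim\tau^{2\gamma}\kappa^{3-2\gamma}=\kappa^3\frac{p_0(\tau)^2}{p(\kappa)^2}.
\end{align*}
This completes \eqref{w1}, and \eqref{w3} follows by the Cauchy-Schwarz inequality.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

For $n\ge3$, let $\mathscr G_n$ be the space of pairs $(w,g)\in L^2$ with Fourier support in $B_n$, such that $\dv w=0$ and $g$ involves only Hermite functions of degree at most $n$. Let $\Pi_n$ be the orthogonal projection onto $\mathscr G_n$. A \emph{Galerkin solution} of \eqref{lin} is a $C^1$ curve in $\mathscr G_n$ which satisfies \eqref{lin} after $\Pi_n$ is applied. Radial multipliers commute with $\Pi_n$, and \eqref{mom} remains true on $B_n$.

\subsection{Weighted energy estimates}

Set $K_1=2C_1K$ and
\begin{align*}
\cD_m&=\|\omega mW\|^2+\|mQ\|^2+\mu\|\nabla mw\|^2,\\
\cS_m&=\|mG\|^2+\|\omega^{-1}mh\|^2+\|\omega^{-1}[m,u\cdot\nabla]w\|^2 .
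\end{align*}

\begin{prop}\label{Plin}
One can fix $N,\kappa,\beta$, depending only on $K$, so that the following holds. Suppose that $0\le\mu\le1$ and
\[
D_t\rho=0,\quad\dv u=0,\quad K^{-1}\le\rho\le K,\quad\|q_0\varrho\|\le K_1,\quad\|u\|_X\le N^{-1}.
\]
Then for each Galerkin solution of \eqref{lin} and each admissible $m$ there is a functional $\cE_m\sim\|mW\|^2$ such that
\begin{equation}\label{lya}
\ddt\cE_m+c\cD_m\le C\cS_m,\qquad\|m_-D_tw\|^2\le C(\cD_m+\cS_m).
\end{equation}
All constants depend only on $K$.
\end{prop}

\begin{proof}
Until the parameters are fixed, $C$ is independent of $N,\kappa,\beta$. We drop the index $m$.

\emph{Step 1: the material derivative.} Test the first equation of \eqref{lin} with $m_-^2\partial_tw$. By \eqref{A3}, if $\kappa^{1/2}+N^{-1}$ is small, then
\[
(m_-(\rho\partial_tw),m_-\partial_tw)\ge(2K)^{-1}\|m_-\partial_tw\|^2 .
\]
Using \eqref{A3} again, we obtain
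\[
\|m_-D_tw\|\le C\big(\|m_-(u\cdot\nabla w)\|+\mu\|m_-\Delta w\|+\|mY\|+\|mh\|\big).
\]
By \eqref{A4}, $\|mY\|\le C(\|mQ\|+\|mG\|)$. Since $r/\ell\le N$, we have $\mu\|m_-\Delta w\|\le N\sqrt\mu\,\cD^{1/2}$. For the same reason, and by \eqref{Xemb},
\[
\|m_-(u\cdot\nabla w)\|\le N\|u\otimes mw\|+\|[m,u\cdot\nabla]w\|\le C\cD^{1/2}+\cS^{1/2}.
\]
Therefore
\begin{equation}\label{Dt}
\|m_-D_tw\|\le C(1+N\sqrt\mu)(\cD+\cS)^{1/2}.
\end{equation}

\emph{Step 2: the energy.} Test \eqref{lin} with $m^2W$. We use the identity
\[
mD_tw=D_t(mw)-(\partial_tm)w+[m,u\cdot\nabla]w
\]
and the equation $D_t\rho=0$. The two terms containing $Y$ combine into $(mY,mQ)$, and we get
\begin{align*}
&\frac12\ddt\big(\|\sqrt\rho\,mw\|^2+\|mg\|^2\big)+\mu\|\nabla mw\|^2+\|\sqrt\rho\,mQ\|^2\\
&\quad=-([m,\rho]Q,mQ)-([m,\rho]D_tw,mw)+((\partial_tm)w,\rho\,mw)+((\partial_tm)g,mg)\\
&\qquad-(mG,mQ)+(mh,mw)-([m,u\cdot\nabla]w,\rho\,mw).
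\end{align*}
By \eqref{A3}, the first term on the right is at most $C(\kappa^{1/2}+N^{-1})\cD$. By \eqref{w1} and \eqref{A4}, the two terms with $\partial_tm$ are at most $C\beta\cD$, and the last three terms are at most $C\cD^{1/2}\cS^{1/2}$.

For the second term, write $[m,\rho]=q[p,\rho]+[q,\rho]p$. Then \eqref{A1} and \eqref{A2} give
\[
|([m,\rho]D_tw,mw)|\le C\|m_-D_tw\|\big(\kappa^{1/2}\|\omega mw\|+N^{-1}\|\omega_Nmw\|\big).
\]
Now $(1+N\sqrt\mu)\,\omega_N\le\omega+\sqrt\mu\,r$. By \eqref{Dt}, this term is thus at most $C(N\kappa^{1/2}+N^{-1})(\cD+\cS)$.

\emph{Step 3: conclusion.} Let $\mathcal I=\int m^2I\dd\xi$. By Lemma \ref{Lint} and \eqref{w1},
\[
\ddt\mathcal I+c\|\omega mW\|^2\le C\big(\|mQ\|^2+\|mG\|^2\big)+C\beta\cD .
\]
Put $\cE=\frac12(\|\sqrt\rho\,mw\|^2+\|mg\|^2)+c_1\mathcal I$, with $c_1=c_1(K)>0$ small. Then $\cE\sim\|mW\|^2$ and
\[
\ddt\cE+c\cD\le C(N^{-1}+N\kappa^{1/2}+\beta)(\cD+\cS)+C\cS .
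\]
We choose $N$ large, then $\kappa$ and $\beta$ small. Together with \eqref{Dt}, this proves \eqref{lya}.
\end{proof}

From now on $N,\kappa,\beta$ are fixed, and constants may depend on them. In particular $q_*\sim q_0$, and the time-dependent $\tau$ is comparable to $(1+t-t_0)^{-1/2}$.

\subsection{Uniform estimates for approximate solutions}

We approximate \eqref{main} by applying $\Pi_n$ to the equations for $u$ and $f$ and keeping the exact equation $D_t\rho=0$. The data are $\rho_0$ and $\Pi_n\one_{r\ge1/n}U_0$.

This problem is locally solvable by a contraction argument. Indeed, $\nabla\rho_0\in L^\infty$, so on a bounded set of $C([0,T];\mathscr G_n)$ the map $U\mapsto\rho$ is Lipschitz into $L^\infty$, with constant $O(T)$. Multiplication by $\rho$ followed by $\Pi_n$ is invertible on the fluid component, with inverse of norm at most $K$. All other terms are locally Lipschitz on $\mathscr G_n$. The solution continues as long as $\|U\|$ stays bounded.

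\begin{prop}\label{Pap}
If $\eps_0=\eps_0(K)$ is small enough, the approximate solutions are global and satisfy the hypotheses of Proposition \ref{Plin}. For every admissible $m$,
\begin{equation}\label{non}
\ddt\cE_m+c\cD_m\le0,\qquad\|mR\|^2+\|m_-D_tu\|^2\le C\cD_m .
\end{equation}
Moreover,
\begin{equation}\label{crit}
\sup_{t\ge0}\|m_0U\|+\big\|m_0\big(Q,\sqrt\mu\,\nabla u,\jp r^{-1}D_tu\big)\big\|_{L^2(\R_+;L^2)}+\int_0^\infty\|\nabla U\|_Z\dd t\le C\|m_0U_0\| .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{B5} and Gronwall's inequality,
\begin{equation}\label{rho}
\|q_0\varrho(t)\|\le C_1K\exp\Big(C\int_0^t\|\nabla u\|_Z\dd t'\Big).
\end{equation}
(One first smooths $\varrho_0$; this is legitimate because $u$ is smooth.) Consider a time interval on which
\begin{equation}\label{boot}
\|U(t)\|_X+\int_0^t\|\nabla u\|_Z\dd t'\le\eps_1 .
\end{equation}
If $\eps_1=\eps_1(K)$ is small, then \eqref{rho} shows that Proposition \ref{Plin} applies there, with $G=-\rho uf$ and $h=0$. By \eqref{A4}, \eqref{B1} and \eqref{B2}, we have $\cS_m\le C\eps_1^2\cD_m$. After decreasing $\eps_1$ we obtain \eqref{non}.

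Now take $p_0=p_*$, $\gamma=\frac32$, $q=q_*$ and the time-dependent $\tau$ with $t_0=0$. Then $m(0)\sim m_0$. Also $m(t)\gtrsim m_0$, because $\phi_{\tau,3/2}(r)\ge r/\tau\ge p_*(r)/p_*(\tau)$ on $[\tau,\kappa]$. So \eqref{non} bounds the first two terms of \eqref{crit}, and
\[
\int\cD_m\dd t\lesssim\|m_0U_0\|^2 .
\]
By \eqref{w3},
\[
\|\nabla U\|_Z\lesssim\tau^{3/2}p_*(\tau)^{-1}\cD_m^{1/2}=\tau\chi(\tau)^{1/2}\cD_m^{1/2}.
\]
Since $\dot\tau=-\frac12\beta\tau^3$, we have
\[
\int_0^\infty\tau^2\chi(\tau)\dd t=\frac2\beta\int_0^\kappa\chi(\tau)\frac{\dd\tau}\tau\le\frac{40}\beta .
\]
The Cauchy-Schwarz inequality now gives the bound for the last term of \eqref{crit}.

By \eqref{q1} and \eqref{q2}, the left side of \eqref{boot} is thus at most $C\eps_0$. If $C\eps_0<\eps_1$, then by continuity \eqref{boot} holds as long as the solution exists. Finally, \eqref{non} with $m=q_*$ bounds $\|U\|$, so the solution is global.
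\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\emph{Existence.} Take $\vartheta=0$, and denote the approximate solutions by $(\rho_n,U_n)$. By Proposition \ref{Pap}, $\rho_n$ and $u_n$ are bounded and uniformly Lipschitz in $x$. Their time derivatives are bounded in $L^2_{\rm loc}(\R_+;L^\infty)$. So a subsequence converges locally uniformly.

The equation shows that $f_n$ is equicontinuous in time when tested against a Hermite function times a Schwartz function. Hence we may assume that $f_n(t)$ converges weakly for every $t$. The equations are linear in $f_n$, with coefficients that converge strongly. The limit therefore solves \eqref{main}. By lower semicontinuity it satisfies \eqref{crit} and $\|q_0\varrho\|\le K_1$. In view of \eqref{q1}, \eqref{q2} and \eqref{Zemb}, this gives the stated bounds and the required regularity of $\partial_tu$.

For continuity in time, note that the sources \eqref{const} lie in $L^2_{\rm loc}(\R_+;L^2)$. Let $\mathcal V=\{g:\ g,Ag\in L^2_{x,v}\}$. Each block satisfies $\partial_tu_j\in L^2_{\rm loc}(L^2)$, $f_j\in L^2_{\rm loc}(\mathcal V)$ and $\partial_tf_j\in L^2_{\rm loc}(\mathcal V')$. So $U_j$ is continuous in $L^2$. The same holds for $\varrho$, since $\partial_t\varrho\in L^\infty(L^2)$. The uniform tail bound \eqref{tail} upgrades this to continuity in $X$.

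\emph{Uniqueness.} Let $W$ be the difference of two strong solutions with the same data and viscosity. It solves the constant-coefficient version of \eqref{lin} with zero data, and its sources lie in $L^2_{\rm loc}(L^2)$ by \eqref{const}. Apply the energy identity to $\one_{r>1/n}W$ and let $n\to\infty$. This shows that $W\in L^\infty_{\rm loc}(L^2)$ and $Q[W]\in L^2_{\rm loc}(L^2)$.

We may then use the energy identity for \eqref{lin} with the sources \eqref{diff}. On bounded time intervals,
\[
\|G\|+\|h\|\lesssim\big(1+\|(Q,D_tu)\|_{L^\infty}\big)\|(\tilde\rho,W)\|,\qquad\ddt\|\tilde\rho\|\le\|\nabla\rho\|_{L^\infty}\|w\| .
\]
The term $(G,Q[W])$ is absorbed by the dissipation. Since $Q,D_tu\in L^2_{\rm loc}(L^\infty)$, Gronwall's inequality gives $(\tilde\rho,W)=0$.

\emph{Positivity.} The function $g=e_0+f$ solves
\[
\partial_tg+v\cdot\nabla g+\rho A^*\cdot(Ag-ug)=0 .
\]
Test this with $-\varpi g_-$, where $g_-=\max\{-g,0\}$ and $\varpi=e^{-\sqrt{1+|x|^2}}$. Since $|vg_-|\lesssim|Ag_-|+|g_-|$ in $L^2_v$,
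\[
\frac12\ddt\int\varpi|g_-|^2\dd x+\frac1K\int\varpi|Ag_-|^2\dd x\le C\int\varpi|g_-|\big(|Ag_-|+|g_-|\big)\dd x .
\]
Hence $g_-=0$ if this holds at $t=0$. \hfill$\Box$

\subsection{Proof of Theorem \ref{T2}}

From here on $\vartheta=\eps_0/L$, and constants may depend on $L$. Then $\jp r^s\lesssim q_0$ and $\|q_0U_0\|\lesssim1$. In particular $\|\varrho(t)\|_{H^s}\lesssim1$. It suffices to estimate the approximate solutions uniformly in $n$.

Let $\cE,\cD$ be the functionals for $m=q_*$. We claim that
\begin{equation}\label{theta}
\cE(t)+\int_t^\infty\cD\dd t'\lesssim(1+t)^{-\theta}
\end{equation}
holds with $\theta=\sigma$. By \eqref{non}, it holds with $\theta=0$. Let $\sigma>0$ and suppose that it holds for some $\theta\in\{0,\frac25,\frac45,\frac65\}$. We show that it holds for $\theta'=\min\{\sigma,\theta+\frac25\}$; four such steps at most prove the claim.

The constant-coefficient form \eqref{const} gives, for each $\xi\in B_n$,
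\[
\tfrac12\partial_t|\hat U|^2+|\hat Q|^2\le|\hat G'||\hat Q|+|\hat h'||\hat u| .
\]
We have $\|G'\|_{L^1}\lesssim\cD^{1/2}+\cE$ and, by \eqref{non}, $\|h'\|_{L^1}\lesssim\cD^{1/2}$. Summing \eqref{theta} over dyadic time intervals, we find
\[
|\hat U(t,\xi)|\lesssim|\hat U_0(\xi)|+\|G'\|_{L^2(0,t;L^1)}+\|h'\|_{L^1(0,t;L^1)}\lesssim|\hat U_0(\xi)|+(1+t)^{(1-\theta)_+/2}.
\]
Let $\lambda=(1+t/T)^{-1/2}$, where $T$ is a large constant. Then
\[
\|\hat U(t)\|^2_{L^2(B_\lambda)}\lesssim(1+t)^{-\sigma}+(1+t)^{-\frac32+(1-\theta)_+}\lesssim(1+t)^{-\theta'}.
\]
Also $\cE\lesssim\lambda^{-2}\cD+\|\hat U\|^2_{L^2(B_\lambda)}$. If $T$ is large enough, \eqref{non} therefore yields
\[
\ddt\big((T+t)^2\cE\big)\lesssim(T+t)\|\hat U\|^2_{L^2(B_\lambda)}\lesssim(T+t)^{1-\theta'}.
\]
So $\cE\lesssim(1+t)^{-\theta'}$, and $\int_t^\infty\cD\dd t'\lesssim\cE(t)$ by \eqref{non}. This proves the claim.

Now fix $t$ and apply \eqref{non} with $m=\phi_{\tau,3/2}\,q_*$ and $t_0=t/2$. This gives
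\[
\|mU(t)\|^2+\int_t^\infty\cD_m\dd t'\lesssim\cE(t/2)\lesssim(1+t)^{-\sigma}.
\]
We have $\phi_{\tau,3/2}\ge\jp{\min\{r,\kappa\}/\tau}^{3/2}$. Hence $m(t')\gtrsim(1+t)^{k/2}\omega^k\jp r^s$ for $t'\ge t$ and $0\le k\le\frac32$, which gives \eqref{dec}. The $L^\infty$ bound in \eqref{decinf} follows from \eqref{Zemb} and \eqref{w3}. \hfill$\Box$

\section{The global inviscid limit}

Throughout this section, $\tau$ is the time-dependent threshold with $t_0=0$, so that $\tau^3\in L^1(\R_+)$. The weights are built from the two sets of data. Let $\cD_*$ be the sum of the dissipations of $U^\mu$ and $U$ for the multiplier $\phi_{\tau,3/2}\,q_*$. By \eqref{non} and \eqref{w3},
\begin{equation}\label{Dstar}
\int_0^\infty\cD_*\dd t\lesssim1,\qquad\|(\nabla U,Q,R,D_tu)\|_Z\lesssim\tau^{3/2}\cD_*^{1/2},\qquad\|\omega q_0U\|+\|D_tu\|\lesssim\cD_*^{1/2}.
\end{equation}
The same bounds hold for $U^\mu$. We prove (i) and (ii) of Theorem \ref{T3} for the approximate solutions, with the same $n$ for both viscosities. The results pass to the limit by lower semicontinuity and uniqueness.

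\subsection{Error estimates}

Let $W=(w,g)=U^\mu-U$ and $\tilde\rho=\rho^\mu-\rho$. For $\gamma\in\{1,\frac32\}$, put $m=\phi_{\tau,\gamma}\ell^{s-2}$ and
\[
\cX_\gamma(t)^2=\sup_{[0,t]}\|mW\|^2+\int_0^t\cD_m\dd t',
\]
where $\cD_m$ is now the dissipation of $W$.

\begin{lem}\label{Lerr}
For all $t\ge0$,
\begin{gather}
\cX_\gamma(t)^2\lesssim\delta^2+\int_0^t\cD_*\big(\cX_\gamma^2+\tau^{3-2\gamma}\|\tilde\rho\|^2_{H^{s-2}}\big)\dd t',\label{e1}\\
\|\tilde\rho(t)\|_{H^{s-2}}\lesssim\delta+\int_0^t\|w\|_\flat\dd t'.\label{e2}
\end{gather}
\end{lem}
\begin{proof}
We apply Proposition \ref{Plin} with coefficients $(\rho^\mu,u^\mu,\mu)$ and the sources \eqref{diff}. By \eqref{A4}, \eqref{B3} and \eqref{B4},
\[
\|m(\rho^\mu(u^\mu g+wf))\|+\|\omega^{-1}m(\rho^\mu w\cdot\nabla u)\|+\|\omega^{-1}[m,u^\mu\cdot\nabla]w\|\lesssim\cD_*^{1/2}\|mW\| .
\]
The viscous source satisfies
\[
\mu\|\omega^{-1}m\Delta u\|=\mu\|\omega\jp r^2mu\|\lesssim\mu\,\cD_*^{1/2}.
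\]
For the terms with $\tilde\rho$, note that
\[
m\lesssim\tau^{-\gamma}\jp r^{s-2},\qquad m/\omega\lesssim\tau^{-\gamma}\jp r^{s-2}+r^{-1}\one_{r\le\tau}.
\]
By \eqref{B6}, \eqref{Dstar} and $\gamma\ge1$,
\begin{align*}
\|m(\tilde\rho R)\|+\|\omega^{-1}m(\tilde\rho D_tu)\|&\lesssim\tau^{-\gamma}\|(R,D_tu)\|_Z\|\tilde\rho\|_{H^{s-2}}+\tau^{1/2}\|\tilde\rho D_tu\|_{L^1}\\
&\lesssim\tau^{3/2-\gamma}\cD_*^{1/2}\|\tilde\rho\|_{H^{s-2}} .
\end{align*}
Integrating \eqref{lya} gives \eqref{e1}.

For \eqref{e2}, use the transport equation in \eqref{diff}. The commutator is handled by \eqref{B5} and $\int_0^\infty\|\nabla u^\mu\|_Z\dd t\lesssim1$. By \eqref{B6}, the source satisfies $\|w\cdot\nabla\rho\|_{H^{s-2}}\lesssim\|q_0\varrho\|\|w\|_\flat$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Take $\gamma=1$, so that $\phi_{\tau,1}=\jp{\min\{r,\kappa\}/\tau}$. Then $\int_{B_1}(\omega\phi_{\tau,1})^{-2}\dd\xi\lesssim\tau$, and therefore $\|w\|_\flat\lesssim\tau^{1/2}\cD_m^{1/2}$. By \eqref{e2},
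\[
\|\tilde\rho(t)\|_{H^{s-2}}\lesssim\delta+(1+t)^{1/4}\cX_1(t).
\]
Thus $\tau\|\tilde\rho\|^2_{H^{s-2}}\lesssim\delta^2+\cX_1^2$. Since $\cD_*$ is integrable, \eqref{e1} and Gronwall's inequality give $\cX_1\lesssim\delta$.
\end{proof}

\subsection{Uniform convergence of the density}

For a solution with viscosity $\mu\in[0,1]$, define
\[
V=\PP\big(\rho u+b-\tfrac12\dv\Gamma\big),\qquad E_{ij}=\tfrac12\big(\jp{G_i',e_j}+\jp{G_j',e_i}\big)-\rho u_iu_j .
\]
Add the momentum equation to the second equation of \eqref{mom}. The friction cancels, and
\[
\partial_t\PP(\rho u+b)=\mu\Delta u-\PP\dv(\rho u\otimes u+\Gamma).
\]
In the third equation of \eqref{mom} we have $Y=Q+G'$ and $\jp{Q_i,e_j}=\Gamma_{ij}$. Solving that equation for the undifferentiated $\Gamma$ and substituting, we obtain
\begin{equation}\label{V}
\partial_tV-(\mu+\tfrac12)\Delta u=S:=\tfrac12\Delta\PP(b-u)+\PP\dv\big(\tfrac12\dv\Gamma'+E\big).
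\end{equation}
For approximate solutions this holds on $B_n$. By \eqref{coer}, on $B_1$ we have
\begin{equation}\label{VS}
|\hat S|\lesssim r^2|\hat Q|+r|\hat E|,\qquad|\hat V-2\hat u|\lesssim|\hat Q|+|\widehat{\varrho u}| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
With $\nu=\frac12(\mu+\frac12)$, equation \eqref{V} reads
\[
\partial_t\hat V+\nu r^2\hat V=\hat S+\nu r^2(\hat V-2\hat u).
\]
Hence
\[
\int_0^t|\hat u|\dd t'\lesssim r^{-2}|\hat V(0)|+\int_0^t\big(r^{-2}|\hat S|+|\hat V-2\hat u|\big)\dd t'.
\]
Integrate over $B_\lambda$, where $\lambda\le1$, and use \eqref{VS}. This gives
\begin{equation}\label{L1}
\int_0^t\|\hat u\|_{L^1(B_\lambda)}\dd t'\lesssim\|r^{-2}\hat V(0)\|_{L^1(B_1)}+\int_0^t\Big(\|Q\|_\flat+\lambda^{1/2}\big(\|\varrho u\|+\|E\|\big)\Big)\dd t'.
\end{equation}
The first term on the right is at most $C(\cN(U_0)+\|\varrho_0\|\|u_0\|+\|f_0\|)\lesssim1$. By \eqref{B6}, $\|\varrho u\|+\|E\|\lesssim\|u\|_\flat+\|Q\|_\flat$. Moreover, \eqref{w1} gives, for $m=\phi_{\tau,3/2}\ell^{s-2}$,
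\begin{equation}\label{flat}
\|\psi\|_\flat\lesssim\tau^{3/2}\|m\psi\|,\qquad\|\psi\|_\flat\le\|\hat\psi\|_{L^1(B_\lambda)}+C\lambda^{-1}\tau^{3/2}\|\omega m\psi\| .
\end{equation}
Fix $\lambda$ so small that the term $\lambda^{1/2}\|\hat u\|_{L^1(B_\lambda)}$ is absorbed in \eqref{L1}. With \eqref{Dstar}, we conclude for both solutions that
\begin{equation}\label{uL1}
\int_0^\infty\big(\|\hat u\|_{L^1}+\|\hat u^\mu\|_{L^1}+\|R\|_{L^\infty}\big)\dd t\lesssim1 .
\end{equation}

Next subtract the two versions of \eqref{V}. With tildes denoting differences,
\[
\partial_t\tilde V-(\mu+\tfrac12)\Delta w=\tilde S+\mu\Delta u .
\]
So \eqref{L1} holds for the differences, with the extra term $\mu\int_0^t\|\hat u\|_{L^1}\dd t'\lesssim\mu$. Its initial term is at most $C\delta'$, where $\delta'=\delta+\cN(U_0^\mu-U_0)$. The difference of the two sources $G'$ is $\varrho^\mu Q[W]+G$, with $G$ as in \eqref{diff}. Therefore \eqref{B6} gives
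\[
\|\varrho^\mu u^\mu-\varrho u\|+\|\tilde E\|\lesssim\|w\|_\flat+\|Q[W]\|_\flat+\Phi\,(\|g\|+\|\tilde\rho\|),\qquad\Phi=\|(u,u^\mu,R)\|_{L^\infty}.
\]
By \eqref{uL1}, $\Phi$ is integrable. Using \eqref{flat} and absorbing as before, we get
\[
\int_0^t\|w\|_\flat\dd t'\lesssim\delta'+\cX_{3/2}(t)+\int_0^t\Phi\|\tilde\rho\|\dd t'.
\]
By \eqref{e2} and Gronwall's inequality, $\|\tilde\rho(t)\|_{H^{s-2}}\lesssim\delta'+\cX_{3/2}(t)$. Insert this in \eqref{e1} with $\gamma=\frac32$. A second use of Gronwall's inequality gives $\cX_{3/2}\lesssim\delta'$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(iii)]
By (i), $U^\mu-U\to0$ in $L^\infty(\R_+;L^2)$. By (ii), the same holds for $\rho^\mu-\rho$ when $\cN(U_0)<\infty$. The weights do not depend on $\mu$, so the tails \eqref{tail} are small uniformly in $\mu$ and $t$. This gives the convergence in $X$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

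(i) Let $\Delta_\mu=\|W\|_{L^\infty(0,T;L^2)}$. By \eqref{diff}, $\|\tilde\rho\|\le CT\Delta_\mu$ on $[0,T]$. Since $u$ is divergence free, square integrable and nonzero near $t=0$, we have $\operatorname{curl}\Delta u\ne0$ on $(0,T)\times\R^3$. So there is a divergence-free $\varphi\in C_c^\infty((0,T)\times\R^3)$ with $\iint u\cdot\Delta\varphi\ne0$.

Subtract the two momentum equations in conservative form and test with $\varphi$. All terms except the viscous one are polynomials in the bounded functions $\rho,u,a,b$. Hence
\[
\mu\Big|\iint u^\mu\cdot\Delta\varphi\dd x\dd t\Big|\le C_{\varphi,T}\,\Delta_\mu .
\]
The integral tends to $\iint u\cdot\Delta\varphi\ne0$ as $\mu\to0$, which proves (i).

(ii) We have $\|(u_0)_j\|\sim\eps2^{j/2}$ for $j<0$, so Theorem \ref{T2} applies with $\sigma=\frac12$. Fix $\mu\in[0,1]$ and drop the superscript. Then
\[
\|U(t)\|\lesssim(1+t)^{-1/4},\qquad\|U(t)\|_{L^\infty}\lesssim(1+t)^{-1}.
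\]
For $t\ge1$, let $\Omega_t=\{t^{-1/2}\le r\le1\}$. Integrating \eqref{V} gives
\[
(\mu+\tfrac12)\int_0^t\!\!\int_{\Omega_t}\hat u\dd\xi\dd t'=\int_{\Omega_t}r^{-2}\Big(\hat V(0)-\hat V(t)+\int_0^t\hat S\dd t'\Big)\dd\xi .
\]
We examine the three terms on the right.
\begin{itemize}
\item Since $\hat V(0)=\hat u_0+\widehat{\PP(\varrho_0u_0)}$ and $\varrho_0u_0\in L^1$, the first is $\frac{4\pi}3\eps(\log t)\,\mathbf e+O(1)$.
\item The second is at most $Ct^{1/4}\|U(t)\|=O(1)$.
\item The third is $O(1)$ by \eqref{VS} and \eqref{Dstar}, because $\|E\|\lesssim\|Q\|_{L^\infty}+\|u\|_{L^\infty}\|U\|$ is integrable in time.
\end{itemize}
The frequencies outside $\Omega_t$ also contribute $O(1)$ to $\int_0^t\!\int\hat u\dd\xi\dd t'$. For $r\ge1$ this follows from \eqref{Dstar}. For $r\le t^{-1/2}$ the contribution is at most $Ct^{-3/4}\int_0^t\|u\|\dd t'$, which is bounded. By Fourier inversion at $x=0$,
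\[
\int_0^tu(t',0)\dd t'=y^\mu(t)+O(1),\qquad y^\mu(t)=\frac{4\pi\eps}{3(2\pi)^{3/2}}\,\frac{\log t}{\mu+\frac12}\,\mathbf e .
\]

Let $\Psi^\mu$ be the flow of $u$. The $L^\infty$ decay gives $|\Psi^\mu(t,x)|\le|x|+C\log(2+t)$. By \eqref{Dstar}, $\int_0^\infty\|\nabla u\|_{L^\infty}\log(2+t)\dd t<\infty$. Comparing $u(t',\Psi^\mu)$ with $u(t',0)$, we obtain
\[
|\Psi^\mu(t,x)-y^\mu(t)|\le C(1+|x|)\qquad\text{for }t\ge1 .
\]
If $\mu>0$, then $|y^\mu(t)-y^0(t)|\to\infty$. So the images of any fixed ball under $\Psi^\mu(t)$ and $\Psi^0(t)$ are disjoint for large $t$. Both flows preserve measure, and $\varrho_0\in L^2$. Hence $(\varrho^\mu(t),\varrho(t))\to0$, while $\|\varrho^\mu(t)\|=\|\varrho(t)\|=\|\varrho_0\|$. This proves (ii). \hfill$\Box$

\appendix
\section{Analytic tools}

We view each bilinear expression as an integral operator in Fourier space. The output frequency is $\xi$, the input frequency is $\eta$, and $\zeta=\xi-\eta$. Two bounds for the norm on $L^2$ are used repeatedly.
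\begin{itemize}
\item[(Y)] A kernel bounded by $k(\zeta)$ has norm at most $\|k\|_{L^1}$, by Young's inequality.
\item[(HS)] A kernel bounded by $k(\zeta,\eta)$ or $k(\zeta,\xi)$ has norm at most $\|k\|_{L^2(\R^6)}$, by the Hilbert-Schmidt bound.
\end{itemize}
Below, $m=pq$ is admissible. The constants do not depend on $N,\kappa,\beta$ or $t$.

\begin{lem}\label{LA}
If $\|q_0\varrho\|\le K_1$, then, with $C=C(K_1)$,
\begin{gather}
\|\omega^{-1}q[p,\rho]\psi\|\le C\kappa^{1/2}\|m_-\psi\|,\label{A1}\\
\|\omega_N^{-1}[q,\rho]p\psi\|\le CN^{-1}\|m_-\psi\|,\label{A2}\\
\|[m,\rho]\psi\|+\|[m_-,\rho]\psi\|\le C(\kappa^{1/2}+N^{-1})\|m_-\psi\|,\label{A3}\\
\|\alpha(\rho\psi)\|\le C\|\alpha\psi\|\qquad\text{for }\alpha\in\{\omega,\ \omega^{-1},\ m,\ \omega^{-1}m\}.\label{A4}
\end{gather}
\end{lem}

\begin{proof}
The operator in \eqref{A1}, acting on $m_-\psi$, has kernel bounded by
\[
\frac{q(\xi)\ell(\eta)}{q(\eta)}|\hat\varrho(\zeta)|\cdot\frac1{\omega(\xi)}\Big|\frac{p(\xi)}{p(\eta)}-1\Big| .
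\]
This vanishes unless $\min\{|\xi|,|\eta|\}\le\kappa$. In that case the first factor is at most $Cq_0(\zeta)|\hat\varrho(\zeta)|$. If $|\xi|\le|\eta|$, the second factor is at most $|\xi|^{-1}\one_{|\xi|\le\kappa}$. If $|\eta|\le|\xi|$, then by \eqref{w2} it is at most
\[
\Big(\frac1{|\eta|}+\frac{p(\kappa)}{\kappa p(\eta)}\Big)\one_{|\eta|\le\kappa}.
\]
By \eqref{w1}, both functions have $L^2$ norm $O(\kappa^{1/2})$. So (HS) gives \eqref{A1}.

The kernel in \eqref{A2} is bounded by
\[
\frac{\ell(\eta)}{\omega_N(\xi)}\Big|\frac{q(\xi)}{q(\eta)}-1\Big||\hat\varrho(\zeta)|,
\]
and it vanishes unless $\max\{|\xi|,|\eta|\}\ge N$. Suppose first that $|\zeta|\le|\eta|/2$. Then $|\xi|\sim|\eta|\gtrsim N$ and $|q(\xi)/q(\eta)-1|\lesssim|\zeta|/|\eta|$. The kernel is at most $CN^{-1}|\zeta||\hat\varrho(\zeta)|$, and (Y) applies by \eqref{q1}.

Suppose next that $|\zeta|>|\eta|/2$, and put $\bar\eta=\max\{|\eta|,N\}$. Then $|\xi|,\bar\eta\le3|\zeta|$ and $\ell(\eta)=\bar\eta/N$. Since $q_0/q$ is nondecreasing,
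\[
\Big|\frac{q(\xi)}{q(\eta)}-1\Big|\le\frac{q(3\zeta)}{q(\bar\eta)}\lesssim\frac{q_0(\zeta)}{q_0(\bar\eta)}.
\]
As $q_1(\bar\eta)\ge q_1(\eta)$ and $q_1(\bar\eta)\gtrsim N^{3/2}$, the kernel is at most
\[
\frac CN\,\frac{q_0(\zeta)|\hat\varrho(\zeta)|}{\omega_N(\xi)q_1(\bar\eta)}\le\frac CN\,q_0(\zeta)|\hat\varrho(\zeta)|\Big(\frac1{q_1(\eta)}+\frac{\one_{|\xi|\le N}}{N^{1/2}|\xi|}\Big).
\]
Both functions in the bracket are bounded in $L^2$, so (HS) completes the proof of \eqref{A2}.

For \eqref{A3}, use the identities
\[
[m,\rho]=q[p,\rho]+[q,\rho]p,\qquad[m_-,\rho]=\ell^{-1}[m,\rho]-\ell^{-1}[\ell,\rho]m_- .
\]
The symbol $\ell$ is $N^{-1}$-Lipschitz, so $[\ell,\rho]$ has norm $O(N^{-1})$ by (Y).

The case $\alpha=\omega$ of \eqref{A4} follows from \eqref{Xemb}, and the case $\alpha=\omega^{-1}$ follows by duality. The last two cases then follow from \eqref{A1}, \eqref{A2} and $\omega_N\le\omega$.
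\end{proof}

\begin{lem}\label{LB}
Let $u$ and $w$ be divergence free. With absolute constants,
\begin{gather}
\|m(\varphi\psi)\|\lesssim\|\varphi\|_X\|\omega m\psi\|+\|\psi\|_X\|\omega m\varphi\|,\label{B1}\\
\|\omega^{-1}[m,u\cdot\nabla]u\|\lesssim\|u\|_X\|\omega mu\|,\label{B2}\\
\|\omega^{-1}[m,u\cdot\nabla]\psi\|\lesssim\|\omega q_0u\|\|m\psi\| .\label{B3}
\end{gather}
If $q=\ell^{s-2}$, then
\begin{equation}\label{B4}
\|m(\varphi\psi)\|\lesssim\|\omega q_1\varphi\|\|m\psi\|,\qquad\|\omega^{-1}m(w\cdot\nabla u)\|\lesssim\|\omega q_0u\|\|mw\| .
\end{equation}
Finally,
\begin{gather}
\|[\alpha,u\cdot\nabla]\psi\|\lesssim\|\nabla u\|_Z\|\alpha\psi\|\qquad\text{for }\alpha\in\{q_0,\jp r^{s-2}\},\label{B5}\\
\|\varphi\psi\|_{H^{s-2}}\lesssim\|\varphi\|_Z\|\psi\|_{H^{s-2}},\qquad\|\varphi\psi\|_{H^{s-2}}\lesssim\|q_1\varphi\|\|\psi\|_\flat .\label{B6}
\end{gather}
\end{lem}

\begin{proof}
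\emph{Products.} If $|\zeta|\le|\eta|$, then $m(\xi)\lesssim m(\eta)\le m(\eta)\omega(\eta)/\omega(\zeta)$. By symmetry, \eqref{B1} follows from (Y) and \eqref{Xemb}.

For the first bound in \eqref{B4}, the region $|\zeta|\le|\eta|$ is handled by (Y), since $\|\hat\varphi\|_{L^1}\lesssim\|\omega q_1\varphi\|$. In the region $|\eta|\le|\zeta|$, by \eqref{w2} and the monotonicity of $q_1/q$,
\[
\frac{m(\xi)}{m(\eta)}\lesssim\omega(\zeta)q_1(\zeta)\cdot\frac1{q_1(\eta)}\Big(\frac1{\omega(\eta)}+\frac{p(\kappa)}{\kappa p(\eta)}\one_{|\eta|\le\kappa}\Big).
\]
The function of $\eta$ is bounded in $L^2$, so (HS) applies. Since $\dv w=0$, we have
\[
|\hat w(\eta)\cdot\zeta|\le\min\{|\xi|,|\zeta|\}|\hat w(\eta)|\le\omega(\xi)\jp\zeta|\hat w(\eta)| .
\]
The second bound in \eqref{B4} therefore follows from the first, applied with $\hat\varphi=\jp r|\hat u|$.

The first bound in \eqref{B6} is proved in the same way. For $|\eta|\le|\zeta|$ we have $\jp\xi^{s-2}/\jp\eta^{s-2}\lesssim q_1(\zeta)/q_1(\eta)$, and $\|1/q_1\|_{L^2(B_r)}\lesssim\omega(r)^{3/2}$. So (Y), (HS) and \eqref{Zemb} apply. For the second bound, use (Y) on the part of $\psi$ with frequencies in $B_1$, and the first bound on the rest.

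\emph{Commutators.} Since $\dv u=0$, we have $|\hat u(\zeta)\cdot\eta|\le\min\{|\xi|,|\eta|\}|\hat u(\zeta)|$. For any symbol $\alpha$ with $0\le r\alpha'\le3\alpha$,
\begin{equation}\label{ker}
|\alpha(\xi)-\alpha(\eta)|\min\{|\xi|,|\eta|\}\lesssim\begin{cases}\min\{|\xi|,|\zeta|\}\,\alpha(\eta),&|\zeta|\le2|\eta|,\\ |\eta|\,\alpha(\zeta),&|\zeta|>2|\eta| .\end{cases}
\end{equation}
This follows from the mean value theorem when $|\zeta|\le|\eta|/2$, and from monotonicity and doubling otherwise.

Take $\alpha=m$ and divide by $\omega(\xi)$. The two bounds in \eqref{ker} become $\jp\zeta m(\eta)$ and $|\eta|m(\zeta)/\omega(\zeta)$, up to constants. On their respective regions these are at most
\[
C\frac{\jp\zeta}{\omega(\zeta)}\,\omega(\eta)m(\eta)\qquad\text{and}\qquad\frac{\jp\eta}{\omega(\eta)}\,\omega(\zeta)m(\zeta).
\]
So (Y) and \eqref{Xemb} give \eqref{B2}.

For \eqref{B3}, the first region is handled by (Y) and $\|\jp r\hat u\|_{L^1}\lesssim\|\omega q_0u\|$. In the second region, $p/\omega^2$ and $q/q_0$ are nonincreasing, so
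\[
\frac{|\eta|\,m(\zeta)}{\omega(\zeta)m(\eta)}\le\frac{\omega(\zeta)q_0(\zeta)}{\omega(\eta)q_1(\eta)} .
\]
Then (HS) and \eqref{q1} apply.

For \eqref{B5}, the first region gives $\|r\hat u\|_{L^1}$ by (Y). In the second, $|\eta|\alpha(\zeta)/\alpha(\eta)\le q_0(\zeta)|\eta|/q_0(\eta)$, and $\||\eta|/q_0\|_{L^2(B_r)}\lesssim\omega(r)^{5/2}$. So (HS) gives $\|\omega^{5/2}q_0u\|=\|\omega^{3/2}q_1\nabla u\|$. Both quantities are controlled by $\|\nabla u\|_Z$, by \eqref{Zemb}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} C. Baranger, L. Desvillettes, Coupling Euler and Vlasov equations in the context of sprays: the local-in-time, classical solutions, {\it J. Hyperbolic Differ. Equ.} {\bf 3} (2006) 1--26.

\bibitem{BF} M. Bravin, F. Fanelli, Global existence for non-homogeneous incompressible inviscid fluids in presence of Ekman pumping, arXiv:2402.12592.

\bibitem{CDM} J. A. Carrillo, R. Duan, A. Moussa, Global classical solutions close to equilibrium to the Vlasov-Fokker-Planck-Euler system, {\it Kinet. Relat. Models} {\bf 4} (2011) 227--258.

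\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation, {\it Math. Res. Lett.} {\bf 9} (2002) 659--682.

\bibitem{CBD} T. Crin-Barat, R. Danchin, Partially dissipative hyperbolic systems in the critical regularity setting: the multi-dimensional case, arXiv:2105.08333.

\bibitem{DFT} R. Duan, M. Fornasier, G. Toscani, A kinetic flocking model with diffusion, {\it Comm. Math. Phys.} {\bf 300} (2010) 95--145.

\bibitem{GHMZ} T. Goudon, L. He, A. Moussa, P. Zhang, The Navier-Stokes-Vlasov-Fokker-Planck system near equilibrium, {\it SIAM J. Math. Anal.} {\bf 42} (2010) 2177--2202.

\bibitem{Guo} Y. Guo, The Boltzmann equation in the whole space, {\it Indiana Univ. Math. J.} {\bf 53} (2004) 1081--1094.

\bibitem{LL} Z. Lei, F. Lin, Global mild solutions of Navier-Stokes equations, {\it Comm. Pure Appl. Math.} {\bf 64} (2011) 1297--1304.

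\bibitem{LNSW} F. Li, J. Ni, L.-Y. Shou, D. Wang, The incompressible inhomogeneous Navier-Stokes-Vlasov-Fokker-Planck equations: global well-posedness and inviscid limit, arXiv:2512.11220.

\bibitem{LNW} F. Li, J. Ni, D. Wang, Global well-posedness and inviscid limit of the compressible Navier-Stokes-Vlasov-Fokker-Planck system with density-dependent friction force, arXiv:2603.07411.

\bibitem{LS} H.-L. Li, L.-Y. Shou, Global existence and vanishing viscosity limit of the compressible Navier-Stokes-Vlasov-Fokker-Planck system in critical spaces, arXiv:2609.17362.

\bibitem{Ni} J. Ni, Global unique solvability of the inhomogeneous Navier-Stokes-Vlasov-Fokker-Planck equations with bounded density, arXiv:2612.17581.

\bibitem{PZZ} M. Paicu, P. Zhang, Z. Zhang, Global unique solvability of inhomogeneous Navier-Stokes equations with bounded density, {\it Comm. Partial Differential Equations} {\bf 38} (2013) 1208--1234.

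\bibitem{Sch} M. E. Schonbek, $L^2$ decay for weak solutions of the Navier-Stokes equations, {\it Arch. Rational Mech. Anal.} {\bf 88} (1985) 209--222.

\bibitem{Tao} T. Tao, Global regularity of wave maps I. Small critical Sobolev norm in high dimension, {\it Internat. Math. Res. Notices} (2001) 299--328.

\bibitem{WY} D. Wang, C. Yu, Global weak solution to the inhomogeneous Navier-Stokes-Vlasov equations, {\it J. Differential Equations} {\bf 259} (2015) 3976--4008.

\bibitem{Wie} M. Wiegner, Decay results for weak solutions of the Navier-Stokes equations on $\R^n$, {\it J. London Math. Soc.} {\bf 35} (1987) 303--313.

\bibitem{Wi} F. A. Williams, {\it Combustion Theory}, Benjamin Cummings, 1985.

\end{thebibliography}
\end{document}
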